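\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Linkages with Prescribed Lengths Modulo Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge 2$ and let $m_1,\ldots,m_k$ be positive integers with sum $M$. A graph is $k$-linked modulo $(m_1,\ldots,m_k)$ if any $k$ disjoint pairs of vertices can be joined by disjoint paths whose lengths have any prescribed residues modulo $m_1,\ldots,m_k$. Thomassen proved in 1983 that, for odd moduli, there is a least integer $f$ such that every $f$-connected graph has this property. Chen, Chen, Gao and Hu showed that $f\le 14M-4k$ when $M\ge 5$. We prove that
$M+2k-2\le f\le M+130k\lceil\log_2 k\rceil$,
which determines $f$ up to an additive term that does not depend on the moduli. The upper bound is needed only for the minimum degree, and connectivity $2k$ suffices. We obtain the same optimal leading term for even moduli in graphs that are far from bipartite.
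\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms have base $2$. For a graph $G$ and $Y\subseteq V(G)$, we write $N_G(Y)$ for the set of vertices outside $Y$ with a neighbor in $Y$, and $d_Y(v)$ for the number of neighbors of $v$ in $Y$. The subscript $G$ is omitted when the graph is clear. For $X,U\subseteq V(G)$, an \emph{$X$--$U$ path} meets $X$ exactly in its first vertex and $U$ exactly in its last vertex; it may be a single vertex. Disjoint always means vertex-disjoint.

A graph with at least $2k$ vertices is \emph{$k$-linked} if, for all distinct vertices $s_1,t_1,\ldots,s_k,t_k$, it has disjoint paths $P_1,\ldots,P_k$ with $P_i$ joining $s_i$ to $t_i$. Bollob\'as and Thomason \cite{BT} proved that connectivity linear in $k$ forces this property, and Thomas and Wollan \cite{TW} showed that connectivity $10k$ is enough.

Let $m_1,\ldots,m_k$ be positive integers, and put $M=m_1+\cdots+m_k$. A $k$-linked graph is \emph{$k$-linked modulo $(m_1,\ldots,m_k)$} if, for any integers $r_1,\ldots,r_k$, the paths can be chosen so that $P_i$ has length congruent to $r_i$ modulo $m_i$. Thomassen \cite{Th83} proved that when all $m_i$ are odd there is a least integer $f(m_1,\ldots,m_k)$ such that every $f(m_1,\ldots,m_k)$-connected graph is $k$-linked modulo $(m_1,\ldots,m_k)$. Chen, Chen, Gao and Hu \cite{CCGH} obtained the linear bound
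\[
f(m_1,\ldots,m_k)\le \max\{14M-4k,\ 6M-4k+36\},
\]
which, to our knowledge, is the best previous bound for $k\ge2$.

For a single path the problem is well understood. Call $m$ paths \emph{admissible} if their lengths are at least $2$ and form an $m$-term arithmetic progression with common difference $1$ or $2$. For odd $m$, such lengths represent all residues modulo $m$. Gao, Huo, Liu and Ma \cite[Theorem 1.2]{GHLM} proved the following theorem and used it to settle several conjectures on cycle lengths, including two from \cite{Th83}.

\begin{theorem}[\cite{GHLM}]\label{thm:ghlm}
Let $u,v$ be distinct vertices of a $2$-connected graph $B$. If every other vertex of $B$ has degree at least $m+1$, then $B$ contains $m$ admissible paths from $u$ to $v$.
\end{theorem}

We show that, for any number of paths, each residue still costs only one unit of degree, apart from an error that does not depend on the moduli.

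\begin{theorem}\label{thm:odd}
Let $k\ge2$ and let $m_1,\ldots,m_k$ be odd. Every $2k$-connected graph with minimum degree at least $M+130k\lceil\log k\rceil$ is $k$-linked modulo $(m_1,\ldots,m_k)$. Moreover,
\[
M+2k-2\le f(m_1,\ldots,m_k)\le M+130k\lceil\log k\rceil .
\]
\end{theorem}

Thus $f(m_1,\ldots,m_k)=(1+o(1))M$ whenever $M/(k\log k)\to\infty$. Theorem~\ref{thm:odd} improves on \cite{CCGH} as soon as $M\ge 11k\lceil\log k\rceil$. For bounded moduli and large $k$ the earlier bound remains the better one, and we do not know whether the factor $\log k$ can be removed.

For even moduli no connectivity suffices, because of bipartite graphs. Thomassen \cite{Th01} and Kawarabayashi and Reed \cite{KR} treated the moduli $(2,\ldots,2)$ in graphs that cannot be made bipartite by deleting $4k-3$ vertices. Under a similar hypothesis, connectivity $45M/2$ suffices for arbitrary even moduli \cite{CCGH}. We obtain the optimal leading term here as well, at the price of replacing $4k-3$ by $8k-3$.

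\begin{theorem}\label{thm:even}
Let $k\ge2$ and let $m_1,\ldots,m_k$ be even. Let $G$ be a $100k$-connected graph with minimum degree at least $M+400k\lceil\log k\rceil$, such that deleting any $8k-3$ vertices leaves a nonbipartite graph. Then $G$ is $k$-linked modulo $(m_1,\ldots,m_k)$.
\end{theorem}

Both theorems follow from a statement about rooted graphs, in which connectivity is required only towards the roots, as in the work of Robertson and Seymour \cite{RS} and Thomas and Wollan \cite{TW}. A \emph{rooted graph} is a pair $(G,X)$ with $X\subsetneq V(G)$. The vertices of $X$ are its \emph{roots}, and $V(G)\setminus X$ is its \emph{interior}. We call $(G,X)$ \emph{well attached} if $|N(Y)|\ge|X|$ for every nonempty subset $Y$ of the interior. This holds when $G$ is $|X|$-connected, since $N(Y)$ either contains $X$ or separates $Y$ from a root.

For distinct vertices $s,t$, an \emph{$m$-link from $s$ to $t$} is a subgraph $B\cup P\cup Q$ such that
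\begin{itemize}
\item $B$ is $2$-connected and contains neither $s$ nor $t$,
\item $P$ is an $\{s\}$--$V(B)$ path, $Q$ is a $\{t\}$--$V(B)$ path, and they are disjoint, and
\item every vertex of $B$ not on $P\cup Q$ has degree at least $m+1$ in $B$.
\end{itemize}
By Theorem~\ref{thm:ghlm}, an $m$-link contains $m$ admissible paths from $s$ to $t$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k\ge 1$, let $m_1,\ldots,m_k$ be positive integers with sum $M$, and let $(G,X)$ be a well attached rooted graph with $2k$ roots $s_1,t_1,\ldots,s_k,t_k$. If
\[
\delta(G-X)\ge M+k+126k\lceil\log k\rceil ,
\]
then $G$ has disjoint subgraphs $L_1,\ldots,L_k$ such that each $L_i$ is an $m_i$-link from $s_i$ to $t_i$.
\end{theorem}

\noindent\textit{Proof of Theorem \ref{thm:odd} assuming Theorem \ref{thm:main}.}
Let $G$ be as in the statement, and let $X=\{s_1,t_1,\ldots,s_k,t_k\}$. Then $(G,X)$ is well attached and
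\[
\delta(G-X)\ge M+130k\lceil\log k\rceil-2k\ge M+k+126k\lceil\log k\rceil .
\]
Theorem~\ref{thm:main} gives disjoint links $L_1,\ldots,L_k$. As $m_i$ is odd, $L_i$ contains paths from $s_i$ to $t_i$ of all lengths modulo $m_i$. This proves the first assertion and the upper bound on $f$.

For the lower bound, delete $k$ disjoint edges $s_1t_1,\ldots,s_kt_k$ from $K_{M+2k-1}$. The resulting graph is $(M+2k-3)$-connected. A path from $s_i$ to $t_i$ of length $1$ modulo $m_i$ has at least $m_i$ internal vertices, and only $M-1$ vertices are available for the $k$ paths together. \qed

\medskip

For $M\ge100k$, the same graph shows that the term $M$ in Theorem~\ref{thm:even} cannot be reduced.

The proof of Theorem~\ref{thm:main} has two parts. In Section~\ref{sec:route} we show that a pair of roots can be joined at a bounded cost in degree, while the other roots stay well attached to what remains. In Section~\ref{sec:split} we use this to divide a rooted graph into two disjoint rooted graphs, which share the roots in any prescribed way and lose only $O(|X|)$ in total degree. Repeated halving then leaves one pair of roots in each part. Theorem~\ref{thm:even} is derived in Section~\ref{sec:even}.

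\section{Routing paths in rooted graphs}\label{sec:route}

Let $(G,X)$ be a rooted graph and let $X'\subseteq X$. Choose a nonempty subset $Y$ of the interior and disjoint sets $B_x\subseteq V(G)\setminus Y$, for $x\in X'$, such that $G[B_x]$ is connected and $B_x\cap X=\{x\}$. Form $G'$ from $G[Y]$ by adding each $x\in X'$ and joining it to all vertices of $Y$ with a neighbor in $B_x$. We call $(G',X')$ a \emph{reduction} of $(G,X)$. The sets $B_x$ are its \emph{bags}, and the union of $Y$ and the bags is its \emph{support}. Edges between roots play no role in what follows.

A reduction of a reduction is again a reduction. A path or link in $G'$ that contains roots only as its ends \emph{lifts} to a path or link in $G$ with the same ends: replace each edge $xy$ with $x\in X'$ by a path from $x$ to $y$ in $G[B_x\cup\{y\}]$. Lifts lie in the support, lifting preserves disjointness, and the $2$-connected part of a link is unchanged.

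\begin{lemma}\label{lem:menger}
Let $(G,X)$ be well attached, and let $U\subseteq V(G)$ with $|U|\ge|X|$. Then $G$ has $|X|$ disjoint $X$--$U$ paths.
\end{lemma}

\begin{proof}
If not, then by Menger's theorem a set $S$ with $|S|<|X|$ meets all $X$--$U$ paths. Some component of $G-S$ contains a vertex of $U$. It contains no root and has fewer than $|X|$ neighbors, a contradiction.
\end{proof}

Let $(G,X)$ be well attached. A nonempty subset $Y$ of the interior is \emph{tight} if $|N(Y)|=|X|$. In that case Lemma~\ref{lem:menger} gives $|X|$ disjoint $X$--$N(Y)$ paths. They avoid $Y$, and every vertex of $N(Y)$ is an end of one of them. Taking these paths as bags gives a well attached reduction with interior $Y$, the \emph{reduction at $Y$}. It is just $G[Y\cup N(Y)]$ with the vertices of $N(Y)$ renamed, so every vertex of $Y$ keeps all its neighbors.

Our first use of tight sets is to remove vertices of small degree.

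\begin{lemma}\label{lem:delete}
Let $(G,X)$ be well attached, and let $Z$ be a subset of its interior. Suppose that each vertex of $Z$ has more than $|X|$ neighbors outside $Z$, and each other interior vertex has at least $D$ neighbors outside $Z$. Then $(G,X)$ has a well attached reduction $(G',X)$ in which every interior vertex has degree at least $D$.
\end{lemma}

\begin{proof}
We use induction on the size of the interior, and may assume that $Z\ne\emptyset$. If a proper subset $Y$ of the interior is tight, then the reduction at $Y$ satisfies the hypotheses with $Z\cap Y$ in place of $Z$, and we apply induction to it.

So assume that every nonempty proper subset of the interior has more than $|X|$ neighbors. Let $z\in Z$. As $z$ has a neighbor in the interior, $(G-z,X)$ is a rooted graph. It is well attached, and it satisfies the hypotheses with $Z\setminus\{z\}$ in place of $Z$. Again the result follows by induction.
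\end{proof}

A vertex outside a shortest path has at most three neighbors on it. Contracting parts of such a path into new roots therefore costs nothing if edges to roots are counted three times. Accordingly, the \emph{weight} of an interior vertex $y$ of $(G,X)$ is
\[
w(y)=|N(y)\setminus X|+3|N(y)\cap X| ,
\]
and $w(G,X)$ is the least weight of an interior vertex. Note that $\delta(G-X)\ge w(G,X)-3|X|$. The next lemma is the key step.

\begin{lemma}\label{lem:route}
Let $(G,X)$ be well attached, let $s,t\in X$ be distinct, and suppose that $w(G,X)\ge D\ge4|X|+3$. Then there are a path $P$ from $s$ to $t$ containing no other root, and a well attached reduction $(G',X\setminus\{s,t\})$ whose support is disjoint from $P$, such that $w(G',X\setminus\{s,t\})\ge D-9$.
\end{lemma}

\begin{proof}
We use induction on the size of the interior. Let $\ell=|X|$. Each component of $G-X$ is adjacent to all roots, so we may take a shortest path $R$ in $G-X$ from a neighbor of $s$ to a neighbor of $t$. Then $R$ is induced, and every interior vertex outside $R$ has at most three neighbors on $R$. Each vertex of $R$ has at least $D-3\ell-2>\ell$ neighbors outside $V(R)\cup X$.

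For a partition $\mathcal P$ of $R$ into subpaths, let $G_{\mathcal P}$ be obtained from $G$ by contracting each of these subpaths to one vertex, called a \emph{piece}. Every piece has more than $\ell$ neighbors in $G_{\mathcal P}$. A \emph{stage} is a pair $(\mathcal P,Y)$, with $\emptyset\ne Y\subseteq V(G_{\mathcal P})\setminus X$, such that in $G_{\mathcal P}$
\begin{itemize}
\item[(a)] $|N(Y)|=\ell$, and every nonempty subset of $Y$ has at least $\ell$ neighbors, and
\item[(b)] there are $\ell$ disjoint $X$--$N(Y)$ paths.
\end{itemize}
The partition into single vertices, together with the whole interior, is a stage. Choose a stage $(\mathcal P,Y)$ with $|Y|$ minimum, and fix paths as in (b). These paths avoid $Y$. Any root in $N(Y)$ is itself one of them.

\medskip
\textit{Claim} 1. Every nonempty proper subset of $Y$ has at least $\ell+1$ neighbors in $G_{\mathcal P}$.

Suppose that such a subset $Y'$ has exactly $\ell$ neighbors. By (a), the rooted graph $(G_{\mathcal P}[Y\cup N(Y)],N(Y))$ is well attached. So Lemma~\ref{lem:menger} extends the paths in (b) to $\ell$ disjoint $X$--$N(Y')$ paths. Then $(\mathcal P,Y')$ is a stage, contrary to the choice of $Y$.

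\medskip
\textit{Claim} 2. If $Y$ contains a piece $p$, then $Y\ne\{p\}$ and $\mathcal P=\{R\}$.

We have $Y\neq\{p\}$ because $p$ has more than $\ell$ neighbors. Suppose that $\mathcal P\ne\{R\}$, and let $p'$ be a piece consecutive to $p$ along $R$. Then $p'\in Y\cup N(Y)$. Merge $p$ and $p'$ into one piece $p^*$, obtaining a partition $\mathcal P^*$. Put $Y^*=(Y\setminus\{p,p'\})\cup\{p^*\}$ if $p'\in Y$, and $Y^*=Y\setminus\{p\}$ otherwise. Then $Y^*$ is nonempty and $|Y^*|=|Y|-1$.

A subset of $Y^*$ containing $p^*$ has the same neighbors as the corresponding subset of $Y$. A nonempty subset of $Y^*$ not containing $p^*$ is a proper subset of $Y$. It loses at most one neighbor in the contraction, and so it still has at least $\ell$ neighbors by Claim 1. In particular $|N(Y^*)|\ge\ell$. As $N(Y^*)$ is contained in the image of $N(Y)$, it equals that image. The paths in (b) avoid $p$, so they survive, with $p^*$ replacing $p'$ if $p'\in N(Y)$. Hence $(\mathcal P^*,Y^*)$ is a stage, a contradiction.

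\medskip
\textit{Case} 1. $Y$ contains no piece.

Then $Y$ is a subset of the interior of $(G,X)$ disjoint from $R$. Expand the pieces on the paths in (b), and take the resulting sets as bags. By (a), this gives a well attached reduction $(G_1,X)$ with interior $Y$, whose roots correspond to the vertices of $N_{G_{\mathcal P}}(Y)$.

No vertex $y\in Y$ has smaller weight in $(G_1,X)$ than in $(G,X)$. Indeed, the roots adjacent to $y$ remain roots, and its other neighbors outside $R$ remain its neighbors. If $y$ has neighbors on $R$, then they contribute at most $3$ to its old weight, and they are replaced by at least one new root, which contributes $3$. So we may apply induction to $(G_1,X)$ and lift the resulting path to $G$.

\medskip
\textit{Case} 2. $Y$ contains a piece $p$.

By Claim 2, $p$ is the contraction of all of $R$, and $Y\setminus\{p\}\neq\emptyset$. Let $P=sRt$. Since $s$ and $t$ are adjacent to $p$, they lie in $N(Y)$ and form two of the paths in (b). The other $\ell-2$ paths are paths of $G$ disjoint from $P$. Take them as the bags of a reduction $(G',X\setminus\{s,t\})$ with interior $Y\setminus\{p\}$.

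By Claim 1, every nonempty subset of $Y\setminus\{p\}$ has at least $\ell-2$ neighbors other than $p,s,t$. So this reduction is well attached. Each of its interior vertices has lost only its edges to $s$, to $t$, and to at most three vertices of $R$. Its weight has therefore dropped by at most $9$.
\end{proof}

We also need highly connected subgraphs in which most vertices keep nearly all their degree. The following lemma is a variant of a theorem of Penev, Thomass\'e and Trotignon \cite{PTT}, and uses their idea of weighting the boundary of a set. Their hypothesis on the minimum degree is quadratic in the connectivity, whereas we need a linear one.

\begin{lemma}\label{lem:core}
Let $q\ge1$ and let $G$ be a graph with $\delta(G)\ge7q$. There are disjoint sets $Y,Z\subseteq V(G)$, with $Y\ne\emptyset$, such that $G[Y\cup Z]$ is $q$-connected, $\delta(G[Y])\ge\delta(G)-4q$, and every vertex of $Z$ has at least $q$ neighbors in $Y$.
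\end{lemma}

\begin{proof}
For $Y\subseteq V(G)$ let
\[
\mu(Y)=\sum_{v\notin Y}\min\{1,\,d_Y(v)/q\},
\]
and call $Y$ \emph{good} if $\mu(Y)\le2q$ and $\mu(Y)<|Y|$. Good sets are nonempty, and $V(G)$ is good. Let $Y$ be a minimal good set, and let $Z=\{v\notin Y: d_Y(v)\ge q\}$. Then $|Z|\le2q$.

If some $y\in Y$ had $2q$ neighbors outside $Y\cup Z$, then $\mu(Y\setminus\{y\})\le\mu(Y)+1-2$, and $Y\setminus\{y\}$ would be good. Hence $\delta(G[Y])\ge\delta(G)-4q\ge3q$. In particular, $|Y\cup Z|>q$.

Suppose that $Y\cup Z$ is partitioned into sets $A_1,A_2,S$, with $A_1,A_2\neq\emptyset$, $|S|<q$, and no edges between $A_1$ and $A_2$. Put $Y_j=Y\cap A_j$. Every vertex of $A_j$ has at least $q$ neighbors in $Y$, so $Y_j\ne\emptyset$. Since $\delta(G[Y])\ge3q$, it follows that $|Y_j|>2q$.

Consider the sum $\mu(Y_1)+\mu(Y_2)$. A vertex of $S$ contributes at most $2$ to it, and a vertex of $Y_1\cup Y_2$ contributes nothing. A vertex of $Z\setminus S$ has neighbors in only one of $Y_1,Y_2$, so it contributes at most $1$. A vertex $v\notin Y\cup Z$ contributes at most $d_Y(v)/q$. Therefore
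\[
\mu(Y_1)+\mu(Y_2)\le\mu(Y)+2|S|<4q .
\]
So one of $Y_1,Y_2$ is good, contrary to the minimality of $Y$.
\end{proof}

Together, these lemmas give a subgraph through which any few paths can be routed while a dense part stays attached to any few other vertices.

\begin{lemma}\label{lem:hub}
Let $q\ge1$ and $d\ge0$ be integers, and let $G$ be a graph with $\delta(G)\ge d+13q$. Then $G$ has a connected induced subgraph $H$ with the following properties.
\begin{itemize}
\item[(1)] $H$ has a subgraph with minimum degree at least $\delta(G)-4q$.
\item[(2)] Let $S\subseteq V(H)$ with $|S|<q$ be partitioned into a possibly empty set $T$ and sets $S_1,\ldots,S_r$ of size one or two. Then $H$ has disjoint paths $Q_1,\ldots,Q_r$, where $Q_i$ has $S_i$ as its set of ends, and $(H,S)$ has a well attached reduction $(H',T)$ such that $\delta(H'-T)\ge d$ and its support is disjoint from all $Q_i$.
\end{itemize}
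\end{lemma}

\begin{proof}
Take $Y,Z$ from Lemma~\ref{lem:core}, and let $H=G[Y\cup Z]$. Then (1) holds, and $\delta(H[Y])\ge d+9q$.

Let $S$ be as in (2). Since $H$ is $q$-connected, $(H,S)$ is well attached. Applying Lemma~\ref{lem:delete} to $Z\setminus S$, we obtain a well attached reduction with root set $S$ in which every interior vertex has degree, and hence weight, at least $d+9q$.

Now treat $S_1,\ldots,S_r$ in turn. If $|S_i|=1$, let $Q_i$ be that vertex, and delete it from the current reduction. The result is well attached, and weights drop by at most $3$. If $|S_i|=2$, apply Lemma~\ref{lem:route} to the two roots in $S_i$, let $Q_i$ be the lift of the path obtained, and continue with the new reduction. Then the least weight drops by at most $9$. Throughout the process the least weight is at least $d+9q-\frac92|S|\ge4|S|+3$, so Lemma~\ref{lem:route} does apply. The final reduction $(H',T)$ satisfies
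\[
\delta(H'-T)\ge d+9q-\tfrac92|S\setminus T|-3|T|\ge d. \qedhere
\]
\end{proof}

\section{Splitting the roots}\label{sec:split}

We use the following theorem of Stiebitz \cite{St}: if $a,b\ge0$ are integers and $\delta(F)\ge a+b+1$, then $V(F)$ can be partitioned into two nonempty sets that induce subgraphs with minimum degree at least $a$ and at least $b$, respectively. The next lemma is a rooted version of it. Its proof reroutes paths between their first and last vertices in a highly linked subgraph, a standard device in the study of linkages.

\begin{lemma}\label{lem:split}
Let $(G,X)$ be well attached, let $X$ be partitioned into nonempty sets $X_1,X_2$, and let $d_1,d_2\ge0$ be integers with
\[
\delta(G-X)\ge d_1+d_2+63|X| .
\]
Then $(G,X)$ has well attached reductions $(G_1,X_1)$ and $(G_2,X_2)$, with disjoint supports, such that $\delta(G_j-X_j)\ge d_j$ for $j=1,2$.
\end{lemma}

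\begin{proof}
Let $\ell=|X|\ge2$. Apply Lemma~\ref{lem:hub} to $G-X$, with $q=2\ell+1$ and $d=0$, to obtain $H_0$. By (1), $H_0$ has a subgraph with minimum degree at least
\[
d_1+d_2+63\ell-4(2\ell+1)\ge d_1+d_2+52\ell+1 .
\]
By Stiebitz's theorem, $H_0$ has disjoint induced subgraphs $F_1,F_2$ with $\delta(F_j)\ge d_j+26\ell$. Apply Lemma~\ref{lem:hub} to $F_j$, with $q=2\ell$ and $d=d_j$, to obtain $H_j$. By (1), $|V(H_j)|>2\ell$.

By Lemma~\ref{lem:menger}, $G$ has $\ell$ disjoint $X$--$V(H_0)$ paths. Let $x'$ be the last vertex of the path that starts at $x$. For $j=1,2$ and $x\in X_j$, choose $x''\in V(H_j)$ so that the $2\ell$ vertices $x',x''$ are all distinct. Property (2) of $H_0$, with $T=\emptyset$, gives disjoint paths in $H_0$ joining each $x'$ to $x''$. We thus have disjoint paths $P_x$, for $x\in X$, such that $P_x$ starts at $x$, and ends in $H_j$ if $x\in X_j$.

We first modify these paths in $H_1$. For $x\in X_1$, stop $P_x$ at its first vertex $a_x$ in $H_1$, and let $T_1=\{a_x:x\in X_1\}$. For each $x\in X_2$ such that $P_x$ meets $H_1$, let $S_x$ consist of the first and the last vertex of $P_x$ in $H_1$. The sets $T_1$ and $S_x$ are disjoint, and their total size is at most $|X_1|+2|X_2|<2\ell$. Property (2) of $H_1$ gives paths $Q_x$ and a reduction $(H_1',T_1)$. Let $W_1\subseteq V(H_1)$ be its support. Whenever $S_x$ is defined, replace the part of $P_x$ between the vertices of $S_x$ by $Q_x$. The paths $P_x$ remain disjoint. For $x\in X_1$, the path $P_x$ meets $W_1$ only in $a_x$. For $x\in X_2$, it avoids $W_1$ and still ends in $H_2$.

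Next perform the same operation in $H_2$, with the roles of $X_1$ and $X_2$ exchanged. This gives vertices $a_x$ for $x\in X_2$, and a reduction $(H_2',T_2)$ with support $W_2\subseteq V(H_2)$. It adds no vertex of $H_1$ to any path, and the paths $P_x$ with $x\in X_1$ keep their ends. So now every $P_x$ runs from $x$ to $a_x$ and meets $W_1\cup W_2$ only in $a_x$.

For $x\in X_j$, let $B_x$ be the union of $V(P_x)$ and the bag of $a_x$ in $(H_j',T_j)$. These bags, with the interior of $(H_j',T_j)$, define a reduction $(G_j,X_j)$ of $(G,X)$. It contains $(H_j',T_j)$ as a spanning subgraph once each $a_x$ is renamed $x$. Hence it is well attached and $\delta(G_j-X_j)\ge d_j$. The two supports are disjoint.
\end{proof}

It remains to find a link when only two roots are left.

\begin{lemma}\label{lem:one}
If $(G,\{s,t\})$ is well attached and $\delta(G-\{s,t\})\ge m+1$, where $m\ge1$, then $G$ contains an $m$-link from $s$ to $t$.
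\end{lemma}

\begin{proof}
Let $C$ be a component of $G-\{s,t\}$. It is adjacent to both roots. If $C$ is $2$-connected, let $B=C$ and let $c$ be a neighbor of $t$ in $C$. Otherwise let $B$ be an end-block of $C$, with cut vertex $c$. In both cases every vertex of $B-c$ has degree at least $m+1\ge2$ in $B$, and so $B$ is $2$-connected.

Let $C_1=B-c$ and $C_2=C-V(C_1)$. Then $C_2$ is connected and contains $c$. Since $|N(V(C_1))|\ge2$, some root is adjacent to $C_1$. Some root is also adjacent to $C_2$: this is the choice of $c$ if $B=C$, and otherwise it follows from $|N(V(C)\setminus V(B))|\ge2$. Each root is adjacent to $C_1$ or $C_2$. So, up to exchanging $s$ and $t$, the root $s$ has a neighbor $u$ in $C_1$ and $t$ has a neighbor in $C_2$. Now $B$, the edge $su$, and a path from $t$ to $c$ through $C_2$ form an $m$-link.
\end{proof}

We now prove Theorem~\ref{thm:main} by induction on $k$. The case $k=1$ is Lemma~\ref{lem:one}. Let $k\ge2$ and put $L=\lceil\log k\rceil$. Partition $\{1,\ldots,k\}$ into sets $I_1,I_2$ of sizes $k_1=\lceil k/2\rceil$ and $k_2=\lfloor k/2\rfloor$. Then $\lceil\log k_j\rceil\le L-1$. Put
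\[
X_j=\{s_i,t_i:i\in I_j\},\qquad d_j=\sum_{i\in I_j}m_i+k_j+126k_j(L-1).
\]
Since $|X|=2k$, we have
\[
d_1+d_2+63|X|=M+k+126kL\le\delta(G-X).
\]
So Lemma~\ref{lem:split} gives well attached reductions $(G_j,X_j)$, with disjoint supports, such that $\delta(G_j-X_j)\ge d_j$. By induction, $G_j$ contains disjoint $m_i$-links from $s_i$ to $t_i$ for $i\in I_j$. Their lifts are the required links in $G$. \qed

\section{Even moduli}\label{sec:even}

To control parity we use the theorem of Kawarabayashi and Reed \cite{KR}: if $G$ is $50p$-connected and deleting any $4p-3$ vertices leaves a nonbipartite graph, then $G$ is $p$-linked modulo $(2,\ldots,2)$. We find the links in a bipartite subgraph. This halves the available degree, but it also halves the number of lengths needed.

Let $G$ be as in Theorem~\ref{thm:even}, and let distinct vertices $s_i,t_i$ and integers $r_i$ be given for $1\le i\le k$. Put
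\[
q=4k+1,\qquad d=M/2+k+126k\lceil\log k\rceil .
\]
A maximum edge cut of $G$ gives a spanning bipartite subgraph with minimum degree at least
\[
\delta(G)/2\ge M/2+200k\lceil\log k\rceil\ge d+13q .
\]
Apply Lemma~\ref{lem:hub} to this subgraph, obtaining a connected bipartite graph $H$. By (1), $H$ has disjoint edges $u_1v_1,\ldots,u_kv_k$ avoiding all $s_i$ and $t_i$. Apply the theorem of Kawarabayashi and Reed, with $p=2k$, to the pairs $(s_i,u_i)$ and $(v_i,t_i)$. This gives disjoint paths $P_1,\ldots,P_k$ in $G$ such that $P_i$ joins $s_i$ to $t_i$, contains the edge $u_iv_i$, and has length congruent to $r_i$ modulo $2$.

Call a path of $G$ with both ends in $H$ \emph{faithful} if its length has the same parity as the lengths of the paths of $H$ between its ends. Let $a_i$ and $b_i$ be the first and last vertices of $P_i$ in $H$; they are distinct. We assign to $P_i$ a two-element set $T_i$, and possibly a further set $S_i$, as follows.

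If the subpath of $P_i$ from $a_i$ to $b_i$ is faithful, let $T_i=\{a_i,b_i\}$. Otherwise, cut that subpath at all its vertices in $H$. At least one of the resulting segments is not faithful; let its ends be $c_i$ and $e_i$, in this order. This segment is not the edge $u_iv_i$, so $a_i\ne c_i$ or $e_i\ne b_i$. Let $T_i$ be one of the disjoint sets $\{a_i,c_i\}$ and $\{e_i,b_i\}$ that has two elements, and let $S_i$ be the other.

In both cases, replacing the subpaths of $P_i$ spanned by $T_i$ and $S_i$ with paths of $H$ preserves the parity of its length. The parts of $P_i$ that are kept meet $H$ only in $T_i\cup S_i$.

The sets $T_i$ and $S_i$ are disjoint and have at most $4k<q$ vertices in total. Let $T=T_1\cup\cdots\cup T_k$. Property (2) of $H$ gives disjoint paths $Q_i$ with end sets $S_i$, and a well attached reduction $(H',T)$ with $\delta(H'-T)\ge d$ whose support avoids these paths. Apply Theorem~\ref{thm:main} to $(H',T)$ with the integers $m_1/2,\ldots,m_k/2$, and lift the links to $H$. We obtain disjoint subgraphs $L_1,\ldots,L_k$ of $H$, avoiding all $Q_i$, such that $L_i$ contains $m_i/2$ admissible paths between the two vertices of $T_i$.

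Since $H$ is bipartite, the lengths of these admissible paths form a progression with common difference $2$. Use $Q_i$, when it is defined, and one of the admissible paths in $L_i$ as the replacements in $P_i$. The $m_i/2$ choices give paths from $s_i$ to $t_i$ whose lengths represent all residues modulo $m_i$ with the parity of $r_i$. One of them has length congruent to $r_i$ modulo $m_i$, and the paths so chosen for $i=1,\ldots,k$ are disjoint. This proves Theorem~\ref{thm:even}. \qed

\end{document}
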